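# Stochastic interference in a dispersive nonlinear fiber beyond first-order perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract:** The nonlinear power distortion of a finite pulse train carried by a partially coherent source is analyzed without truncating the nonlinearity. At any fixed launch power, the mean distortion is proved to decay as the square of the coherence time $\tau$. Its coefficient is the sum of two explicit terms, a drift term and a four-wave collision integral in the time domain. The instantaneous distortion is of order $\tau\ln(1/\tau)$. After a receiver filter, the distortion is asymptotically Gaussian, with an explicit variance of order $\tau^3$. The exact first-order mean is also found for every coherence time.

## 1. Introduction

A pulse carried by partially coherent light spreads faster in a fiber than a coherent pulse. Marcuse calculated this extra broadening [1]. Shao and Kumar extended the calculation to interfering pulses [2], and Capmany recently treated the fluctuations of multimode sources with arbitrary dispersion [3]. These works concern linear fibers.

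In a nonlinear fiber, overlapping pulses create echo pulses through intra-channel four-wave mixing (IFWM). Mecozzi et al. obtained the echo field to first order for a coherent source [4]. Kumar and Shao [5] proposed a first-order expression for the mean signal–echo interference with a partially coherent source, assuming Gaussian pulses and a Gaussian correlation function. They found that the mean distortion falls as the coherence time is shortened. Their paper is the closest earlier work. It does not give the rate of this decrease, the size of the neglected orders, or the fluctuations about the ensemble mean.

The Gaussian-noise model and its refinements [6,7] give the variance of the interference caused by random data, again to first order. Wave turbulence theory describes incoherent light by Vlasov and kinetic equations obtained from a moment closure [8]. Rigorous results in that theory include weakly nonlinear waves on large periodic domains [9,10] and small data in the plane [11]. Nearly linear evolution of high-frequency periodic data was proved in [12]. To our knowledge, the output statistics of a link with a partially coherent source have not been derived from the full propagation equation.

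In this paper, we derive them in the limit of short coherence time. The pulse shape, dispersion map and launch power are general, and the source need not have Gaussian statistics. We find that first-order theory misses part of the leading term of the mean distortion, that the second order supplies the missing part, and that all further orders together are negligible.

Section 2 describes the source and reviews linear propagation. Section 3 presents the nonlinear results, and Section 4 discusses them. The proofs are in Appendices A–E.

## 2. Partially coherent source in a dispersive linear system

We measure time in units of the pulse width. The launched field is

$$b(t)=A(t)f(t),\qquad A(t)=\psi(t/\tau). \tag{1}$$

The waveform $f$ is deterministic and smooth, and it decreases rapidly together with its derivatives. Any finite train of Gaussian pulses with complex symbols qualifies. We write $\rho=|f|^2$ for the mean launched power and $E=\int\rho\,dt$ for the mean energy.

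The process $\psi$ is stationary, with continuous paths, finite moments and $\langle|\psi|^2\rangle=1$. Its law is unchanged by a constant phase shift. Its correlation function and spectrum are

$$r(x)=\langle\psi(t+x)\psi^*(t)\rangle,\qquad G(\omega)=\int r(x)e^{-i\omega x}dx, \tag{2}$$

and we set $R(x)=r(x/\tau)$. We assume short memory: for all $n$ and $m$, every joint cumulant of $n$ values of $\psi$ or $\psi^*$ satisfies

$$|\text{cumulant}|\le C_{n,m}(1+d)^{-m}, \tag{3}$$

where $d$ is the largest separation of the $n$ times.

Two standard sources satisfy these assumptions (Appendix B). The *thermal source* is a circular Gaussian process with $r(x)=e^{-x^2}$, the correlation function used in [5]. The *phase-diffusion laser* is $\psi=e^{i\theta}$, where $\theta(0)$ is uniform and $\theta$ has independent Brownian increments of variance $2|x|$ over a time $x$. Table 1 lists the constants

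$$\mu=\int|x|\,|r(x)|^2dx,\qquad m_n=\frac1{2\pi}\int G(\omega)^n\,d\omega. \tag{4}$$

Table 1: Source constants.

| Source | $r(x)$ | $\mu$ | $m_2$ | $m_3$ | $m_4$ |
|---|---|---|---|---|---|
| Thermal | $e^{-x^2}$ | $1/2$ | $\sqrt{\pi/2}$ | $\pi/\sqrt3$ | $\pi^{3/2}/2$ |
| Laser | $e^{-\lvert x\rvert}$ | $1/2$ | $1$ | $3/2$ | $5/2$ |

The link occupies $0\le z\le L$ and consists of finitely many fibers, each with a constant dispersion $\beta_2\neq0$. Let $S(z)=\int_0^z\beta_2\,dz'$. The linear field is $v=U(S)b$, where

$$[U(S)b](t)=\frac1{\sqrt{-2\pi iS}}\int e^{-i(t-t')^2/2S}\,b(t')\,dt'. \tag{5}$$

Since $A$ has spectrum $\tau G(\tau\omega)$,

$$\langle|v(t,z)|^2\rangle\le\frac{\tau E\max G}{2\pi|S(z)|}. \tag{6}$$

A short coherence time therefore lowers the power everywhere except near the zeros of $S$. This is why $\tau$ can replace the nonlinear coefficient as the small parameter.

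## 3. Partially coherent source in a dispersive nonlinear system

With loss and gain factored out, the field obeys the nonlinear Schrödinger equation

$$i\frac{\partial u}{\partial z}-\frac{\beta_2(z)}2\frac{\partial^2u}{\partial t^2}=-g(z)|u|^2u,\qquad u(t,0)=b(t). \tag{7}$$

Here $g\ge0$ is the nonlinear coefficient $\gamma$ multiplied by the normalized power profile. It is piecewise $C^1$, with bounded derivative on each piece.

Let $w=U(-S)u$. Then $w(t,L)$ is the output after ideal compensation of any residual dispersion, and it equals $u(t,L)$ if $S(L)=0$. The distortion and its mean are

$$\delta P(t)=|w(t,L)|^2-|b(t)|^2,\qquad P_{NL}(t)=\langle\delta P(t)\rangle. \tag{8}$$

A subscript $0,1,2,3$ on a waveform denotes evaluation at the corresponding time

$$t_0=t,\qquad t_1=t+x,\qquad t_2=t+y,\qquad t_3=t+x+y. \tag{9}$$

We use the time-domain form of the Kerr term, familiar from the theory of dispersion management [13,14]:

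$$g\,U(-S)\big(|v|^2v\big)=\iint k(z,xy)\,b_1b_2b_3^*\,dx\,dy,\qquad k(z,q)=\frac{g(z)\,e^{iq/S(z)}}{2\pi|S(z)|}. \tag{10}$$

The link enters our results through the kernel

$$\eta(q)=\int_0^Lk(z,q)\,dz=\eta^*(-q), \tag{11}$$

which converges as an improper integral for $q\ne0$. Appendix A shows that

$$\eta(q)=\kappa\ln\left(1+\frac1{|q|}\right)+O(1),\qquad \operatorname{Im}\eta(q)=\frac\chi4\operatorname{sgn}q+O(|q|^{1/2}), \tag{12}$$

where

$$\kappa=\frac1{2\pi}\sum_j\frac{g_j}{|\beta_{2,j}|},\qquad \chi=\sum_j\frac{\epsilon_jg_j}{|\beta_{2,j}|}. \tag{13}$$

The sums run over the sides of the zeros of $S$. An interior zero has two sides, and a zero at an end of the link has one. On side $j$, the limits of $g$ and $\beta_2$ are $g_j$ and $\beta_{2,j}$, and the sign of $S$ is $\epsilon_j$.

**First order, any coherence time.** If $g$ is replaced by $\lambda g$, then $P_{NL}=\lambda P^{(1)}+O(\lambda^2)$ as $\lambda\to0$, uniformly in $t$ and $\tau$ (Appendix C). Here

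$$P^{(1)}(t)=-2\operatorname{Im}\iint\eta(xy)\,M(x,y)\,f_0^*f_1f_2f_3^*\,dx\,dy, \tag{14}$$

with $M=\langle A_0^*A_1A_2A_3^*\rangle$. For the two standard sources,

$$M_{\rm thermal}=|R(x)|^2+|R(y)|^2,\qquad M_{\rm laser}=e^{-2\min(|x|,|y|)/\tau}. \tag{15}$$

Consider the thermal source with $f=\sqrt{P_{in}}\sum_na_ne^{-s_n^2/2}$, where $s_n=t-nT_s$ and $T_s$ is the symbol period. The two terms of $M$ contribute equally, and the integral over $x,y$ is Gaussian. It gives

$$P^{(1)}(t)=-4P_{in}^{3/2}\operatorname{Im}\Big\{f^*(t)\sum_{j,k,l}a_ja_ka_l^*\int_0^L\frac{g\,e^{Y_{jkl}}}{\sqrt\Delta}\,dz\Big\}, \tag{16}$$

$$\Delta=1+2iS+(3+8/\tau^2)S^2, \tag{17}$$

$$Y_{jkl}=\frac{S^2\left[c^2-cc'+(1+2/\tau^2)c'^2\right]+iScc'}{\Delta}-\frac{s_j^2+s_k^2+s_l^2}2, \tag{18}$$

where $c=s_j+s_l$, $c'=s_k+s_l$, and the square root is the principal one.

Equation (16) replaces Eq. (35) of [5], for two reasons. First, Eq. (23) of [5] leaves $A(t)$ undispersed, which omits Marcuse's broadening. Second, Eq. (34) of [5] implies $\langle|A|^4\rangle=\langle|A|^2\rangle^2/2\pi$, whereas every source has $\langle|A|^4\rangle\ge\langle|A|^2\rangle^2$.

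**Mean distortion, any launch power.** Fix the link, the waveform $f$ and the process $\psi$, with no smallness assumption, and let $\tau\to0$. For every $\delta>0$, the exact solution of Eq. (7) satisfies, uniformly in $t$,

$$\boxed{P_{NL}(t)=\tau^2\left[F_1(t)+F_2(t)\right]+O(\tau^{5/2-\delta})} \tag{19}$$

where

$$F_1(t)=\frac{\chi\mu}2\,\frac{d}{dt}\left[\rho(t)\int\operatorname{sgn}(t-t')\,\rho(t')\,dt'\right], \tag{20}$$

$$F_2(t)=2m_3\iint|\eta(xy)|^2\left[\rho_1\rho_2(\rho_0+\rho_3)-\rho_0\rho_3(\rho_1+\rho_2)\right]dx\,dy. \tag{21}$$

This is our principal result. Appendix C bounds everything beyond second order, and Appendix D evaluates the first two orders.

**Fluctuations, any launch power.** In the same limit, at each fixed $t$,

$$\langle|\delta P(t)|\rangle=4\kappa\nu E\rho(t)\,\tau\ln\frac1\tau+O(\tau),\qquad \nu=\Big\langle\Big|\operatorname{Im}\Big[\psi^*(0)\int r(-y)\psi(y)\,dy\Big]\Big|\Big\rangle. \tag{22}$$

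For the thermal source, $\nu=\frac12\sqrt{m_3-m_2^2}$.

A receiver with a fixed real, bounded, Lipschitz sampling window $h$ sees the distortion $J=\int h\,\delta P\,dt$. Its variance is

$$\operatorname{Var}J=\sigma_h^2\tau^3+O(\tau^{7/2-\delta}), \tag{23}$$

$$\sigma_h^2=m_4\iiint|\eta(xy)|^2\,(h_0+h_3-h_1-h_2)^2\,\rho_0\rho_1\rho_2\rho_3\,dt\,dx\,dy. \tag{24}$$

Moreover,

$$\tau^{-3/2}J\longrightarrow\mathcal N(0,\sigma_h^2) \tag{25}$$

in distribution and in all moments. Equations (22)–(25) are proved in Appendix E.

## 4. Results and Discussion

The term $F_1$ is a drift of power caused by cross-phase modulation. It is driven by the difference between the energies launched before and after time $t$. The term $F_2$ is the exchange of power by IFWM. Its bracket is that of the four-wave kinetic equation [8], with times in place of frequencies and $|\eta(xy)|^2$ in place of the resonance condition. Both terms integrate to zero, as conservation of energy requires.

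Since $F_1\propto P_{in}^2$ and $F_2\propto P_{in}^3$, the coefficient of $\tau^2$ is exactly a cubic polynomial in the launch power. The ratio of the two terms is independent of $\tau$, so the relative error of first-order theory does not vanish with the coherence time. At a time where $f=0$, first-order theory gives zero, while Eq. (21) gives the mean echo power $2m_3\tau^2\iint|\eta|^2\rho_1\rho_2\rho_3\,dx\,dy$.

The three rates are sharp:

- If $\chi\ne0$ and $f\not\equiv0$, then $F_1\not\equiv0$. Hence $F_1+F_2$ can vanish identically for at most one launch power.
- If $g(0)>0$, then $\kappa>0$. Also, $\nu>0$ for both standard sources.
- If $\kappa>0$ and $\rho>0$ almost everywhere, then $\sigma_h>0$ for every nonconstant $h$. Indeed, $\eta\neq0$ for small $|q|$, so $\sigma_h=0$ would force all small second differences of $h$ to vanish. Then $h$ would be affine, and therefore constant.

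The mean is thus much smaller than the distortion in a single transmission. The filtered standard deviation exceeds the scale $\tau^2$ of the mean by a factor of order $\tau^{-1/2}$. For the laser, $|b|^2=\rho$ is deterministic, so Eqs. (23)–(25) describe all the noise in the detected sample in this model. A thermal source adds its own intensity noise.

At a general coherence time, the two sources behave differently, as Eq. (15) shows. In the limit, $F_1$, $F_2$ and $\sigma_h$ depend on the source only through its spectrum, and on the waveform only through $\rho$. Phase coding that leaves $\rho$ unchanged cannot reduce them.

Next, compare the two dispersion maps of [5]. For a dispersion-managed link of $N$ identical spans, each exactly compensated in dispersion and loss, $\eta$ is $N$ times the kernel of one span. Hence $F_1$ and $\kappa$ grow as $N$, while $F_2$ and $\sigma_h^2$ grow as $N^2$. In a dispersion-unmanaged link, $S$ vanishes only at the ends, so each sum in Eq. (13) has at most two terms. If the compensating elements are linear, $F_1$ and the leading term of Eq. (22) are exactly $N$ times smaller in the unmanaged link.

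The error constants in Eqs. (19)–(23) depend on the link, the launch power and the waveform. We have not proved uniformity in the length of the bit pattern. These equations describe sources whose spectrum is much broader than that of the signal. For nanosecond coherence times and picosecond pulses, the applicable result is Eq. (14). Amplifier noise and higher-order dispersion are excluded, as in [5].

## 5. Conclusion

We have determined the nonlinear distortion of a finite pulse train in the limit of short source coherence time, at any fixed launch power. The mean is of order $\tau^2$ and consists of a drift term and a collision term. The instantaneous distortion is of order $\tau\ln(1/\tau)$, and the filtered distortion is asymptotically Gaussian with standard deviation of order $\tau^{3/2}$. All three leading coefficients are explicit.

## Appendix A

We first study the kernel. Insert Eq. (5) four times into the left side of Eq. (10). With $s$ the time at which the fields mix, the total phase is

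$$\frac{(s-t_0)^2-(s-t_1)^2-(s-t_2)^2+(s-t_3)^2}{2S}.$$

It is linear in $s$. By the convolution theorem, the $s$ integral imposes $t_0+t_3=t_1+t_2$ with a factor $2\pi|S|$, and the remaining phase is $xy/S$. This proves Eq. (10). The same identity holds for three different fields in $L^1\cap L^2$.

Divide the link into finitely many intervals inside which $\beta_2$ is constant, $g$ is $C^1$ and $S$ has a fixed sign $\epsilon$. With $\sigma=1/|S|$, each contributes

$$\frac1{2\pi|\beta_2|}\int g\,e^{i\epsilon q\sigma}\,\frac{d\sigma}\sigma$$

to $\eta$, and $\sigma$ is bounded away from zero. Since $g$ has bounded variation, integration by parts gives

$$\Big|\int_{\sigma_1}^{\sigma_2}g\,e^{i\epsilon q\sigma}d\sigma\Big|\le\frac C{|q|},\qquad \Big|\int_{\sigma_1}^{\sigma_2}g\,e^{i\epsilon q\sigma}\frac{d\sigma}\sigma\Big|\le C\ln\Big(1+\frac1{|q|\sigma_1}\Big). \tag{26}$$

For the second bound, integrate by parts only where $\sigma>1/|q|$. It shows that $\eta$ exists.

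Next to a zero of $S$ we have $g=g_j+O(1/\sigma)$. The constant $g_j$ produces cosine and sine integrals, which give the leading terms of Eq. (12). The remainder, like the intervals away from the zeros, contributes $O(1)$. Its imaginary part is $O(|q|^{1/2})$ because $|\sin q\sigma|\le|q\sigma|^{1/2}$. This proves Eq. (12).

Now let $\tau\le1/2$ and $\Lambda=\ln(1/\tau)$. Let $I$ be the set where $|S(z)|<\tau^{12}$, whose length is $O(\tau^{12})$. A prime on a $z$ integral means that $I$ is omitted. Define

$$\eta_z(q)={\int_0^z}{}'\,k(z',q)\,dz'=\eta_z^*(-q).$$

From $\int'dz/|S|\le C\Lambda$ and Eq. (26),

$$|\eta_z|\le C\Lambda,\qquad |\partial_q\eta_z|\le\frac C{|q|},\qquad |\eta-\eta_L|\le\frac{C\tau^6}{|q|^{1/2}}. \tag{27}$$

Using the second bound when $|q'-q|\le|q|/2$ and the first otherwise, we get $|\eta_z(q')-\eta_z(q)|\le C\Lambda|(q'-q)/q|^{1/2}$. Changing one variable at a time then gives

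$$|\eta_z(x'y')-\eta_z(xy)|\le C\Lambda\left(\Big|\frac{x'-x}{x}\Big|^{1/2}+\Big|\frac{y'-y}{y}\Big|^{1/2}\right). \tag{28}$$

## Appendix B

We next study the source. For the thermal source only second cumulants are nonzero, which gives Eqs. (3) and (15).

For the laser, order the times in a moment of factors $e^{\pm i\theta}$. The moment vanishes unless the signs sum to zero. Otherwise it equals $\prod_je^{-n_j^2d_j}$, where $d_j$ is the $j$th gap and $n_j$ is the sum of the signs to its left. This gives Eq. (15). It also shows that every moment factorizes across a gap $d_j$ up to an error $e^{-d_j}$. A cumulant is a polynomial in the moments that vanishes under exact factorization, so it is $O(e^{-d_j})$. Choosing the largest gap proves Eq. (3).

For a general source, a moment is a sum of products of cumulants, taken over the partitions of its factors into blocks. By phase invariance, each block must contain equally many starred and unstarred factors. We estimate these terms as follows.

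*Counting rule.* Suppose that a product of cumulants of $A$ is integrated against a rapidly decreasing function of all the integration variables. If the time differences within the blocks, viewed as linear forms in these variables, have rank $n$, the absolute integral is $O(\tau^n)$. An extra factor $|\ell|^a$, where $\ell$ is a combination of these differences, gives an extra $\tau^a$.

To prove this, take $n$ independent differences as coordinates, integrate over the other coordinates first, and use Eq. (3). The bound is uniform under translations of the rapidly decreasing function.

We write $X\prec\tau^a$ if $\langle|X|^p\rangle^{1/p}=O(\tau^{a-\delta})$ for all finite $p$ and all $\delta>0$. Such bounds can be multiplied, by Hölder's inequality. The norms $\|\cdot\|_p$ refer to $t$. Minkowski's inequality gives $\|b\|_2\prec1$. We claim that, uniformly in $z$,

$$|S|^{1/2}\|v\|_\infty\prec\tau^{1/2}. \tag{29}$$

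By Eq. (5), the left side is a constant times $\|\hat\phi\|_\infty$, where $\phi=e^{-it^2/2S}b$ and the hat denotes the Fourier transform. By Parseval's identity, $\langle\|\hat\phi\|_{2n}^{2n}\rangle$ is an integral over $n$ unstarred and $n$ starred times with equal sums. Every partition can be refined to a pairing, whose $n$ differences have rank $n-1$. The integral is therefore $O(\tau^{n-1})$, uniformly in $S$. The same holds for the derivative $\hat\phi'$, with $tf$ in place of $f$. Since

$$\|\hat\phi\|_\infty^{2n}\le2n\,\|\hat\phi\|_{2n}^{2n-1}\|\hat\phi'\|_{2n},$$

we obtain $\langle\|\hat\phi\|_\infty^{2n}\rangle=O(\tau^{n-1})$. Taking $n$ large proves Eq. (29).

## Appendix C

Here we control the full solution. The idea of using improved linear estimates for random data in a deterministic iteration is standard [15]. We use the one-dimensional Strichartz inequality [16],

$$\int\|U(S)\phi\|_\infty^4\,dS\le C\|\phi\|_2^4 .$$

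It also holds for integration over $z$, since $\beta_2$ takes finitely many nonzero values. Define

$$\mathcal DQ=i\int_0^zg\,U(-S)Q\,dz',\qquad \|e\|_*=\sup_z\|e\|_2+\Big(\int_0^L\|U(S)e\|_\infty^4dz\Big)^{1/4}.$$

Equation (7) reads $w=b+\mathcal D(|u|^2u)$. The Strichartz and Minkowski inequalities, and Eq. (5), give

$$\|\mathcal DQ\|_*\le C\int\|Q\|_2\,dz,\qquad \sup_z\|\mathcal DQ\|_\infty\le C\int\frac{\|Q\|_1}{|S|^{1/2}}\,dz. \tag{30}$$

For $b\in L^2$ there is a unique global solution with $\|w\|_*<\infty$, and $\|u\|_2=\|b\|_2$ [16,17]. The usual contraction proof applies fiber by fiber, because it needs only that $g$ is real and bounded.

On an interval of length $\ell$, the quantity $V=(\int\|u\|_\infty^4dz)^{1/4}$ satisfies $V\le C\|b\|_2(1+\ell^{1/2}V^2)$. By continuity, $V\le2C\|b\|_2$ when $\ell$ is a small multiple of $(1+\|b\|_2)^{-4}$. Adding such intervals gives

$$\|w\|_*\le C(1+\|b\|_2)^2\prec1. \tag{31}$$

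Use Eq. (29) outside $I$, and the Hölder and Strichartz inequalities on $I$. This yields

$$X:=\int_0^L\|v\|_\infty^2dz\prec\tau,\qquad \int_0^L\frac{\|v\|_\infty}{|S|^{1/2}}\,dz\prec\tau^{1/2}. \tag{32}$$

On $I$ we used $|I|^{1/2}=O(\tau^6)$ and $(\int_I|S|^{-2/3}dz)^{3/4}=O(\tau^3)$. The same estimates and Eq. (31) show that $I$ contributes $\prec\tau^3$ to $\mathcal D(|u|^2u)$, in both norms of Eq. (30).

Let $Y(z)=\int_0^z\|u\|_\infty^2dz'$. Equation (30) on $[0,z]$ gives

$$Y\le2X+C_0\|b\|_2^2\,Y^2.$$

If $16C_0\|b\|_2^2X\le1$, continuity forces $Y\le4X$. By Markov's inequality, the opposite event has probability $O(\tau^m)$ for every $m$, and Eq. (31) applies there. Hence $Y(L)\prec\tau$. By Eq. (30), the difference $e^{(1)}=w-b$ satisfies

$$\|e^{(1)}\|_*\prec\tau. \tag{33}$$

Let $\mathcal D'$ be $\mathcal D$ with $I$ omitted, and let a tilde denote application of $U(S)$. Define

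$$w^{(1)}=\mathcal D'(|v|^2v),\qquad w^{(2)}=\mathcal D'\big(2|v|^2\tilde w^{(1)}+v^2\tilde w^{(1)*}\big),$$

and set $e^{(2)}=e^{(1)}-w^{(1)}$ and $e^{(3)}=e^{(2)}-w^{(2)}$. Apart from the contribution of $I$, we have $e^{(n)}=\mathcal D'Q_n$ for $n=2,3$, where

$$|Q_2|\le C\big(|v|^2|\tilde e^{(1)}|+|\tilde e^{(1)}|^3\big),\qquad |Q_3|\le C\big(|v|^2|\tilde e^{(2)}|+|v||\tilde e^{(1)}|^2+|\tilde e^{(1)}|^3\big).$$

In $\|Q\|_2$, bound two factors in $L^\infty$. In $\|Q\|_1$, bound one factor in $L^\infty$ and two in $L^2$. Choose $v$ for the $L^\infty$ factors whenever it is present. Equations (30), (32) and (33) then give, in turn,

$$\|e^{(2)}\|_*\prec\tau^2,\qquad \|e^{(2)}\|_\infty\prec\tau^{3/2},\qquad \|e^{(3)}\|_\infty\prec\tau^{5/2}. \tag{34}$$

At $z=L$ we have the identity

$$\delta P=2\operatorname{Re}\big(b^*w^{(1)}\big)+\Big[|w^{(1)}|^2+2\operatorname{Re}\big(b^*w^{(2)}\big)\Big]+2\operatorname{Re}\big(b^*e^{(3)}+w^{(1)*}e^{(2)}\big)+|e^{(2)}|^2. \tag{35}$$

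Appendix D shows that $\langle|w^{(1)}(t)|^2\rangle=O(\tau^2\Lambda^2)$ uniformly in $t$. By Eq. (34), the terms after the square bracket therefore have mean absolute value $O(\tau^{5/2-\delta})$.

Finally, we justify Eq. (14). Replace $g$ by $\lambda g$. Equations (30) and (31) bound $e^{(1)}$, in both norms, by $\lambda$ times a polynomial in $\|b\|_2$. A second application bounds $\|e^{(1)}-\lambda\mathcal D(|v|^2v)\|_\infty$ by $\lambda^2$ times such a polynomial. The moments of $\|b\|_2$ and $b(t)$ are bounded uniformly in $\tau$ and $t$. Thus $P^{(1)}=2\operatorname{Re}\langle b^*\mathcal D(|v|^2v)\rangle$. Equation (10) turns this into Eq. (14), with Eq. (26) justifying the limit at the zeros of $S$ by dominated convergence.

## Appendix D

We now average the first two terms of Eq. (35). By Eq. (10),

$$w^{(1)}(t,z)=i\iint\eta_z(xy)\,b_1b_2b_3^*\,dx\,dy. \tag{36}$$

**First order.** The mean of the first term is Eq. (14) with $\eta_L$ in place of $\eta$. Write $\Phi=f_0^*f_1f_2f_3^*$ and $M=|R(x)|^2+|R(y)|^2+K(x,y)$, where $K$ is the fourth cumulant.

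Stationarity gives $K(-x,y)=K^*(x,y)$, so $\iint\eta_LK\,dx\,dy$ is real. Since $\Phi=\rho(t)^2+O(|x|+|y|)$, the contribution of $K$ is $O(\tau^3\Lambda)$.

The other two terms contribute equally, so we keep $2|R(x)|^2$. Expand

$$\Phi=\rho(t)\rho(t+y)+x\Phi_x+O\big(x^2|f(t+y)|\big),\qquad \operatorname{Re}\Phi_x=\tfrac12\partial_t[\rho(t)\rho(t+y)].$$

The remainder contributes $O(\tau^3\Lambda)$. The functions $|R(x)|^2$ and $\operatorname{Re}\eta_L(xy)$ are even in $x$, and $\operatorname{Im}\eta_L(xy)$ is odd. The only surviving term is therefore

$$-2\iint x|R(x)|^2\operatorname{Im}\eta_L(xy)\,\partial_t[\rho(t)\rho(t+y)]\,dx\,dy=\tau^2F_1(t)+O(\tau^{5/2}), \tag{37}$$

where we used Eqs. (12) and (27).

**Second order.** Differentiating the square bracket of Eq. (35) in $z$ shows that its mean is

$$-2\operatorname{Im}{\int}'dz\iint k(z,xy)\,\Big\langle w_0^{(1)*}b_1b_2b_3^*+b_0^*w_1^{(1)}b_2b_3^*+b_0^*b_1w_2^{(1)}b_3^*+b_0^*b_1b_2w_3^{(1)*}\Big\rangle\,dx\,dy. \tag{38}$$

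Insert Eq. (36) with variables $x',y'$. Consider the term containing $w_j^{(1)}$, and measure times from $t_j$. The three inner factors, which come from $w_j^{(1)}$, lie at $x',y',x'+y'$. The three outer factors lie at $\xi,\zeta,\xi+\zeta$, where

$$(\xi,\zeta)=(x,y),\ (-x,y),\ (x,-y),\ (-x,-y)\quad\text{for } j=0,1,2,3.$$

Up to conjugation, the source moment is

$$\big\langle A^*(\xi)A^*(\zeta)A(\xi+\zeta)\;A(x')A(y')A^*(x'+y')\big\rangle. \tag{39}$$

The factors of $f$ decrease rapidly in all four variables, so the counting rule applies uniformly in $t$. There are three kinds of partition.

*(a) Partitions with a block of four or six.* A single block has rank 4. Otherwise there is one pair and one block of four, and the rank is 3. Indeed, up to symmetry, equating the times within blocks gives one of the following:

- $\zeta=x'=y'=0$, if the pair is $\{\xi,\xi+\zeta\}$;
- $\xi=x'=0$ and $\zeta=y'$, if the pair is $\{\xi,x'\}$;
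- $\xi=\zeta=x'=y'$, if the pair is $\{\xi+\zeta,x'+y'\}$.

These partitions contribute $O(\tau^3\Lambda^2)$. All six pairings have rank 2. Since $\langle|w^{(1)}|^2\rangle$ involves the same moment, this also proves the bound used after Eq. (35).

*(b) The four pairings that join two outer factors.* Each can be of size $\tau^2\Lambda^2$, but they cancel to leading order in the sum over $j$. Let $\Gamma(t,t')=\langle b(t)b^*(t')\rangle$. Let $\Gamma^{(1)}_z(t,t')$ be the part of $\langle w^{(1)}(t)b^*(t')+b(t)w^{(1)*}(t')\rangle$ that comes from pairings. By the symmetry between $x$ and $y$, the total contribution is

$$-4\operatorname{Im}{\int}'dz\iint k\,\Big[\Gamma_z^{(1)}(t_1,t_0)\Gamma(t_2,t_3)+\Gamma(t_1,t_0)\Gamma_z^{(1)}(t_2,t_3)\Big]dx\,dy. \tag{40}$$

Put $d=t-t'$, and change $y$ to $-y$ in the second half of $\Gamma_z^{(1)}$. Both halves then have the same kernel:

$$\Gamma_z^{(1)}(t,t')=2i\iint\eta_z(xy)R(-y)R(d+y)\,B\,dx\,dy,$$

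$$B=f(t+x)f^*(t+x+y)f(t+y)f^*(t')-f^*(t'+x)f(t'+x-y)f^*(t'-y)f(t).$$

Since $B=0$ at $y=d=0$, the mean value theorem gives

$$|B|\le C\,\frac{(|y|+|d|)(1+|y|+|d|)^4}{(1+|t|)^2(1+|t+x|)^2}.$$

As $|d|\le|y|+|d+y|$, we obtain $|\Gamma_z^{(1)}(t,t')|\le C\tau^2\Lambda(1+|t|)^{-2}$. Both products in Eq. (40) are thus bounded by $C\tau^2\Lambda|R(x)|(1+|t_2|)^{-2}$. Hence Eq. (40) is $O(\tau^3\Lambda^2)$.

*(c) The two pairings that join every outer factor to an inner one.* They contribute equally. One of them is

$$R(x'-\xi)\,R(y'-\zeta)\,R^*(x'+y'-\xi-\zeta).$$

Replace $(x',y')$ by $(\xi,\zeta)$ in $\eta_z$ and in the inner factors of $f$. By Eq. (28), the error is $O(\tau^{5/2}\Lambda^2)$. Here we use that $|x|^{-1/2}$ and $|y|^{-1/2}$ are integrable against the outer factors of $f$, uniformly in $t$. By Parseval's identity, the integral of the three correlation functions over $x',y'$ is $m_3\tau^2$.

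For $j=0,3$ the inner kernel becomes $-i\eta_z^*(xy)$. For $j=1,2$ it becomes $i\eta_z(-xy)=i\eta_z^*(xy)$. Also, $2\operatorname{Re}\int'k\,\eta_z^*\,dz=|\eta_L|^2$. Term $j$ therefore contributes

$$\pm2m_3\tau^2\iint|\eta_L(xy)|^2\prod_{l\ne j}\rho_l\,dx\,dy,$$

with the plus sign for $j=0,3$. Equation (27) allows us to replace $\eta_L$ by $\eta$, and the four terms sum to $\tau^2F_2$. Together with Eqs. (35) and (37), this proves Eq. (19).

## Appendix E

**Instantaneous distortion.** By Eq. (34) and the bound on $w^{(1)}$, the difference between $\delta P$ and $2\operatorname{Re}(b^*w^{(1)})$ has mean absolute value $O(\tau^{3/2-\delta})$. Let

$$W=2i\iint\eta_L(xy)\,\Gamma(t_1,t_3)\,b_2\,dx\,dy.$$

In $\langle|w^{(1)}-W|^2\rangle$, the pairings of kind (b) cancel exactly, because they contribute $\langle|W|^2\rangle$ to each of $\langle|w^{(1)}|^2\rangle$ and $\langle w^{(1)}W^*\rangle$. Only terms of kinds (a) and (c) remain, and they are $O(\tau^2)$.

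In $W$, set $y=0$ in the factors of $f$ and replace $\eta_L$ by $\eta$. The root-mean-square error is $O(\tau^2\Lambda)$. Equation (12) gives

$$\eta(xy)=\kappa\Lambda+O\big(1+|\ln|x||+|\ln|y/\tau||\big).$$

Thus, with root-mean-square error $O(\tau)$,

$$w^{(1)}(t,L)=2i\kappa E\,\tau\Lambda\,f(t)\int r(-y)\,\psi(t/\tau+y)\,dy. \tag{41}$$

This term is the counterpart of the logarithmic phase shift of Zakharov and Manakov [18]. Equation (22) follows by stationarity.

For the thermal source, the integral in Eq. (22) has the form $m_2\psi(0)+\sqrt{m_3-m_2^2}\,n$, where $n$ is an independent unit circular Gaussian variable. Since $\langle|\psi|\rangle\langle|\operatorname{Im}n|\rangle=1/2$, we obtain the stated value of $\nu$.

**Filtered distortion.** Let $Z=2\operatorname{Re}\int h\,b^*w^{(1)}dt$. By Eqs. (33) and (34),

$$J-Z=\int h\,\big[2\operatorname{Re}(b^*e^{(2)})+|e^{(1)}|^2\big]dt\prec\tau^2. \tag{42}$$

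The product $\eta_L(xy)b_0^*b_1b_2b_3^*$ is unchanged by $t_0\leftrightarrow t_3$ and by $t_1\leftrightarrow t_2$. It is conjugated by $(t_0,t_3)\leftrightarrow(t_1,t_2)$. Hence

$$Z=\frac i2\iiint H\,\eta_L(xy)\,b_0^*b_1b_2b_3^*\,dt\,dx\,dy, \tag{43}$$

where $H=h_0+h_3-h_1-h_2$ satisfies $|H|\le C\min(|x|,|y|)$. The counting rule gives $\langle Z\rangle=O(\tau^2\Lambda)$.

By the Leonov–Shiryaev formula [19], the $n$th cumulant of $Z$ is a sum over the partitions of the $4n$ source factors that connect all $n$ copies of Eq. (43). We show that each such partition has rank at least $2n-1$.

Form a directed graph whose nodes are the copies and the blocks. An unstarred factor is an arrow from its copy to its block, and a starred factor is an arrow from its block to its copy. The graph is connected, and every node has equal in-degree and out-degree. It therefore has an Euler circuit.

Pair each arrow entering a block with the next arrow of the circuit. The $2n$ pairs are the edges of a connected directed graph on the $n$ copies. Requiring equal times within each pair assigns one number to each edge, subject to the flow condition $t_0+t_3=t_1+t_2$ at each copy. Such flows form a space of dimension $2n-n+1=n+1$. There are $3n$ integration variables, so the pair differences have rank $2n-1$. The counting rule now gives

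$$\operatorname{cum}_n(Z)=O(\Lambda^n\tau^{2n-1}). \tag{44}$$

For the variance, use Eq. (43) and its conjugate. Four pairings join every factor to the other copy, and they contribute equally. In each, the four correlation functions integrate over the three relative times to $m_4\tau^3$. Equating the variables of the two copies in the remaining factors, as in case (c), gives the total $\sigma_h^2\tau^3+O(\tau^{7/2}\Lambda^2)$.

Any other connected partition is of one of two types. If a block contains a starred and an unstarred factor of the same copy, then $x$ or $y$ of that copy is a difference within the block. The rank is at least 3, and $H$ supplies another factor $\tau$. Otherwise the partition merges pairs of one of the four pairings above. This adds the condition $t_0=t_3$ or $t_1=t_2$, and the rank is at least 4. Both types are $O(\tau^4\Lambda^2)$.

Together with Eq. (42), this proves Eq. (23). By Eq. (44), every cumulant of $\tau^{-3/2}Z$ of order $n\ge3$ is $O(\Lambda^n\tau^{n/2-1})$ and tends to zero. The mean tends to zero and the variance tends to $\sigma_h^2$. The method of moments and Eq. (42) prove Eq. (25).
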